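\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bz}{\mathbf z}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\cyc}{\varepsilon_{\mathrm{cyc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\ev}{ev}
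\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Eisenstein congruences for Beilinson--Kato classes]{Eisenstein congruences for Beilinson--Kato classes in arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weight two cuspidal eigenform of level $N$ which is congruent to an Eisenstein series modulo a power of a prime above $p\nmid 6N$. Rivero and Rotger related the reduction of the Beilinson--Kato class of $f$ to circular units, assuming the absence of trivial zeros, a condition of Gorenstein type and a regularity condition on $p$. We prove such a congruence in global cohomology without these three hypotheses, and extend it to general Eisenstein series, to Dirichlet twists and to every Galois-stable lattice. For twists of the opposite parity we prove a second congruence, in which Soul\'e's cyclotomic elements take the place of circular units. No explicit reciprocity law is used.
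\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to compute the reduction of the Beilinson--Kato classes of a cusp form at a prime where the form is congruent to an Eisenstein series.

We first describe the setting. Let $N=N_1N_2$ and let $\psi_1,\psi_2$ be Dirichlet characters modulo $N_1,N_2$, possibly imprimitive, of the same parity $\epsilon=\psi_1(-1)=\psi_2(-1)$. If both are principal, we require $N_2>1$. Let $E\in M_2(\Gamma_1(N))$ be the Eisenstein eigenform with $L(E,s)=L(\psi_1,s)L(\psi_2,s-1)$. Let $p\nmid 6N$ be a prime and $\cO$ the ring of integers of a sufficiently large finite extension of $\Q_p$, with maximal ideal $\fp$. Let $f\in S_2(\Gamma_1(N))$ be a normalized eigenform such that
\begin{equation}\label{cong}
a_n(f)\equiv a_n(E)\pmod{\fp^t}\qquad\text{for all }n\geq1,
\end{equation}
where $t\ge1$, and put $A=\cO/\fp^t$. We write $T_{f,Y}$ and $T_{f,X}$ for the $f$-isotypic quotients of the first \'etale cohomology of $Y_1(N)$ and $X_1(N)$ with coefficients in $\cO(1)$. These modules may have torsion. Inverting $p$ in either gives the Galois representation $V_f$.

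Let $\psi$ be a Dirichlet character modulo $m$, with $p\nmid m$, and regard $\chi_i=\psi_i\psi$ as a character modulo $N_im$. Kato's construction \cite{Ka} attaches to a modular symbol $\gamma$ a class
\[
\kappa_\psi(\gamma)\in H^1(\Q,T_{f,Y}(\psi)(1)),
\]
a motivic counterpart of $L'(f,\psi,0)$. When $m=1$ and $\gamma$ is a Manin symbol, it is the cup product of two Siegel units on $Y_1(N)$. The function $L(E,\psi,s)=L(\chi_1,s)L(\chi_2,s-1)$ suggests what the reduction of this class should be. If $\chi_1$ is even and non-trivial, the first factor vanishes at $s=0$, and its derivative is accounted for by the circular unit
\[
c_{\chi_1}=\prod_{a\in(\Z/N_1m)^\times}(1-\zeta_{N_1m}^a)^{\chi_1(a)}\in H^1(\Q,\cO(\chi_1)(1)).
\]
If $\chi_1$ is odd, it is the second factor that vanishes. The relevant class is then Soul\'e's cyclotomic element $c^{(2)}_{\chi_2}\in H^1(\Q,\cO(\chi_2)(2))$, whose definition is recalled in \S\ref{sec:second}.

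We assume that one of the following holds.
\begin{enumerate}
\item[(A)] $m=N_2=1$, the character $\theta=\psi_1$ is non-trivial, and $p\nmid\varphi(N)$.
\item[(B)] Neither $\chi_1$ nor $\chi_2$ is trivial modulo $\fp$ as a character of $G_\Q$.
\end{enumerate}
Case (A) is the setting of Rivero and Rotger \cite{RR}. Throughout, $T$ denotes $T_{f,Y}$, $T_{f,X}$, or any $G_\Q$-stable lattice in $V_f$.

\begin{theorem}\label{thm1}
The Beilinson--Kato classes define a linear map $\kappa_\psi:T\to H^1(\Q,T(\psi)(1))$. For every $G_\Q$-equivariant linear map $\pi_1:T\to A(\psi_1)$ and every $\gamma\in T$,
\[
\pi_{1*}\kappa_\psi(\gamma)=\tfrac12\,\pi_1(\gamma)\cdot L(\chi_2,-1)\cdot c_{\chi_1}\qquad\text{in }H^1(\Q,A(\chi_1)(1)).
\]
\end{theorem}

In case (A) the right-hand side is $-\frac1{24}\pi_1(\gamma)c_\theta$. A congruence of this shape is the first main theorem of \cite{RR}. It is proved there for $T_{f,Y}$, after localization at $p$, under a hypothesis (H1) excluding trivial zeros and a hypothesis (H2) on the torsion of $T_{f,Y}$. It is proved globally when $p$ is moreover $\bar\theta$-regular. Theorem \ref{thm1} needs none of these conditions. The algebraic $L$-value of \cite{RR} appears here as the normalized period $\pi_1(\gamma)$; see Remark \ref{rk:compare}.

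Our second result concerns the other Jordan--H\"older factor.

\begin{theorem}\label{thm2}
For every $G_\Q$-equivariant linear map $\pi_2:T\to A(\psi_2)(1)$ and every $\gamma\in T$,
\[
\pi_{2*}\kappa_\psi(\gamma)=\tfrac12\,\pi_2(\gamma)\cdot L(\chi_1,0)\cdot c^{(2)}_{\chi_2}\qquad\text{in }H^1(\Q,A(\chi_2)(2)).
\]
\end{theorem}

For instance, let $f$ be the newform of level $11$ and $p=5$, with $N_1=1$ and $\psi_2$ principal modulo $11$. Let $\psi$ be the character of an imaginary quadratic field unramified at $5$, with class number $h$ and $w$ roots of unity. Then the right-hand side is $\frac hw\pi_2(\gamma)c^{(2)}_{\chi_2}$.

The second main theorem of \cite{RR} expresses $\pi_{2*}\kappa_\psi(\gamma)$, in case (A), through a cup product of circular units, provided that $L_p'(\bar\theta,-1)$ is a unit. In that case Theorem \ref{thm2} says that the class is zero, with no condition on $L_p'$. In fact $H^i(\Z[1/Np],A(2))=0$ for $i=1,2$ (see the proof of Lemma \ref{vanish}), so the cup product vanishes as well. The leading term of a class on the closed curve is given instead by the next result.

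\begin{theorem}\label{thm3}
Let $W$ be a $G_\Q$-submodule of $\bar T=T/\fp^tT$ on which complex conjugation acts as $\psi(-1)$. Let $\gamma\in T$ have image $\bar\gamma\in W$. Then, in $H^1(\Q,\bar T(\psi)(1))$,
\[
\kappa_\psi(\gamma)\bmod\fp^t=
\begin{cases}
\frac12L(\chi_2,-1)\cdot\bar\gamma\otimes c_{\chi_1}&\text{if $\chi_1$ is even},\\[2pt]
\frac12L(\chi_1,0)\cdot\bar\gamma\otimes c^{(2)}_{\chi_2}&\text{if $\chi_1$ is odd}.
\end{cases}
\]
In case (A), the reduction of $\kappa_\psi(\gamma)$ is $-\frac1{24}\bar\gamma\otimes c_\theta$ for every $\gamma\in T_{f,X}^+$.
\end{theorem}

In case (B) we prove these congruences for the whole Euler system. For the classes in the cyclotomic $\Z_p$-tower we prove them for every $\psi$, assuming neither (A) nor (B). We make no claim about the bottom class outside (A) and (B). When $\chi_1$ is trivial, that class involves the cup products of Sharifi's conjecture \cite{Sh1}, \cite[\S9]{FK}. We do not treat forms of higher weight or of level divisible by $p$.

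Besides \cite{RR}, the closest earlier results are those of Fukaya--Kato \cite[\S\S8--9]{FK} and Sharifi \cite{Sh2}. They study $\Lambda$-adic zeta elements modulo the Eisenstein ideal, for $\psi_1=1$ and even twists, by means of Coleman maps and congruences between $p$-adic $L$-functions. Polo and Rivero \cite{PR} prove a characteristic zero analogue of Theorem \ref{thm1} at critical Eisenstein points, up to an undetermined constant, and leave the odd case open. The integrality of Kato's classes at Eisenstein primes of elliptic curves was studied by Wuthrich \cite{Wu}. The $K_2$-valued modular symbol that we use is due to Goncharov \cite{Go}, Brunault \cite{Br} and Busuioc--Park--Patashnick--Stevens \cite{BPPS}. Versions of its Hecke equivariance appear in \cite{FK} and \cite{SV}. The computation of tame symbols of Siegel units is classical, and moving a trivial zero with an auxiliary prime is a familiar device.

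Section \ref{sec:back} constructs a universal class from which all the $\kappa_\psi(\gamma)$ are obtained. In \S\ref{sec:first} we compute it for even $\chi_1$ by taking residues at the cusps. In \S\ref{sec:second} we compute it for odd $\chi_1$. The key step there is Proposition \ref{dual}, which derives the pairing of Kato's classes with modular units from their residues at higher $p$-power level.

\section{Lattices, modular symbols and Euler systems}\label{sec:back}

We regard $\bar\Q$ as a subfield of $\C$ and of $\bar\Q_p$. Put $\zeta_n=e^{2\pi i/n}$, and take $(\zeta_{p^r})_r$ as the basis of $\Z_p(1)$. A Dirichlet character is viewed as a Galois character by $\chi(\sigma_a)=\chi(a)$, where $\sigma_a\zeta_n=\zeta_n^a$. Let $\omega$ be the reduction of the cyclotomic character $\cyc$, and put $\F=\cO/\fp$ and $\varsigma=\psi(-1)$. Superscripts $\pm$ denote eigenspaces of complex conjugation $\sigma_\infty$. We write $H^i(W)$ for continuous Galois cohomology over $\Q$, with ramification restricted to $p$, $\infty$ and the primes dividing the level in question.

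Let $Y$ be a modular curve with compactification $X$ and cusps $C$. We identify
\[
H^1_{\text{\'et}}(\bar Y,\Z_p(1))=H_1(X,C),\quad H^1_{\text{\'et}}(\bar X,\Z_p(1))=H_1(X),\quad H^1_{\text{\'et},c}(\bar Y,\Z_p(1))=H_1(Y),
\]
where homology has $\Z_p$-coefficients, in such a way that the residue map is the boundary map $\partial$. Correspondences act covariantly. The Hochschild--Serre spectral sequence gives a map
\begin{equation}\label{HS}
H^2_{\text{\'et}}(Y,\Z_p(2))\to H^1(\Q,H_1(X,C)(1)),
\end{equation}
which commutes with correspondences. We fix its sign so that $u\cup v\mapsto u\otimes v$ when $u$ is a constant. The residue of $u\cup v$ at a cusp is then the tame symbol $\pm u^{\ord v}v^{-\ord u}$.

\subsection{Lattices}

Let $Y_1(N)$ be the curve over $\Q$ classifying elliptic curves $\cE$ with a point $P$ of order $N$. Let $\langle a\rangle(\cE,P)=(\cE,aP)$, and let $T_\ell(\cE,P)$ be the sum of the $(\cE/D,P)$ over the subgroups $D$ of order $\ell$ with $D\cap\langle P\rangle=0$. We set $\langle\ell\rangle=0$ for $\ell\mid N$.

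Let $\TT$ be the localization of the $\cO$-algebra generated by these operators on $M_2(\Gamma_1(N))$ at the maximal ideal $\fm$ attached to $f$ and $E$. The two systems of eigenvalues $\lambda_f,\lambda_E:\TT\to\cO$ agree modulo $\fp^t$. For $X=X_1(N)$, let $H$, $H_X$, $H_c$ be the localizations at $\fm$ of $H_1(X,C)\otimes\cO$, $H_1(X)\otimes\cO$, $H_1(Y)\otimes\cO$. Thus $T_{f,Y}=H\otimes_{\lambda_f}\cO$ and $T_{f,X}=H_X\otimes_{\lambda_f}\cO$, and there are exact sequences
\[
0\to H_X\to H\to\partial H\to0,\qquad 0\to\mathcal L\to H_c\to H_X\to0,
\]
where $\mathcal L$ comes from the loops around the cusps.

By the Eichler--Shimura relation $\mathrm{Fr}_\ell^2-T_\ell\mathrm{Fr}_\ell+\ell\langle\ell\rangle=0$, every simple subquotient of these modules is $\F(\psi_1)$ or $\F(\psi_2\omega)$. The former is unramified at $p$ and has sign $\epsilon$; the latter is ramified at $p$ and has sign $-\epsilon$. As the cusps are defined over $\Q(\mu_N)$, only the former occurs in $\partial H$ and only the latter in $\mathcal L$.

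The next proposition is a weight two form of a theorem of Ohta \cite{Oh}.

\begin{proposition}\label{free}
We have $H_c^{-\epsilon}\simeq\TT$ and $H^\epsilon\simeq\Hom_\cO(\TT,\cO)$. Every $\TT$-linear endomorphism of $H^+$ or of $H^-$ is multiplication by an element of $\TT$.
\end{proposition}

\begin{proof}
The group $H_1(Y)$ is the Tate module of the generalized Jacobian of $X$ with modulus $C$. This is a semi-abelian scheme over $\Z_p$, with Lie algebra dual to $H^0(X,\Omega^1(C))=M_2(\Gamma_1(N))$. As $T_p\notin\fm$, the $\fm$-part of its $p$-divisible group is ordinary. So there is a $\TT$-submodule $H_c^0\subset H_c$, coming from the multiplicative part, such that inertia at $p$ acts by $\cyc$ on $H_c^0$ and trivially on $H_c/H_c^0$. After tensoring with $W(\bar\F_p)$, it becomes isomorphic to the $\fm$-part of the Lie algebra.

Since $p\geq5$, no weight two form modulo $p$ has a non-zero constant $q$-expansion. Hence the pairing $(h,g)\mapsto a_1(hg)$ between Hecke operators and modular forms is perfect, and $H_c^0\simeq\TT$.

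If $\sigma$ is an element of inertia with $\cyc(\sigma)=-1$, then $(1-\sigma)/2$ projects $H_c$ onto $H_c^0$. For $I=\fm$ or $I=\fp$, it follows that $H_c^0/I$ and $H_c^{-\epsilon}/I$ have the same dimension, namely the multiplicity of $\F(\psi_2\omega)$ in $H_c/I$. Thus $H_c^{-\epsilon}$ is cyclic and has the same $\cO$-rank as $\TT$, so it is free.

The intersection pairing twisted by the Atkin--Lehner involution is perfect and $\TT$-balanced on $H\times H_c$, and it pairs opposite signs. This gives the description of $H^\epsilon$, whose endomorphism ring is therefore $\TT$. Finally, $H^{-\epsilon}=H_X^{-\epsilon}$ is a quotient of $H_c^{-\epsilon}$, hence cyclic.
\end{proof}

\subsection{The zeta map at full level}

A non-zero torsion section $x$ of an elliptic curve over a $\Q$-scheme $S$ has a Siegel unit $g_x\in\cO(S)^\times\otimes\Q$. For a column $v=(a,b)$ of two such sections, put $g(v)=g_a\cup g_b\in H^2_{\text{\'et}}(S,\Q_p(2))$. We use three facts. The first two are in \cite[\S1]{Ka} and the third is \cite[Theorem 1.1]{Br}.
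\begin{enumerate}
\item[(G1)] $g_{-x}=g_x$, and $\prod_{\varphi(y)=x}g_y=g_x$ for every isogeny $\varphi$.
\item[(G2)] If $d$ is prime to $6$ and to the order of $x$, then $g_x^{d^2}/g_{dx}$ comes from a canonical unit ${}_dg_x\in\cO(S)^\times$.
\item[(G3)] $g(a,b)+g(b,c)+g(c,a)=0$ whenever $a+b+c=0$.
\end{enumerate}
Sums over torsion sections are formed on a finite \'etale cover and then descended to $S$.

Let $\mathscr D$ be the group of degree zero divisors on $\mathbb P^1(\Q)$, and $\{r,s\}=(s)-(r)$. Suppose the entries of $v$ generate a non-cyclic group. For $r\neq s$, choose a non-singular $\beta\in M_2(\Z)$ with $\beta0=r$ and $\beta\infty=s$, and put $\Psi(\{r,s\})(v)=\sum_{\beta w=v}g(w)$. Two choices of $\beta$ differ by a diagonal matrix, so this is well defined by (G1). Any three distinct cusps are the images of $0,\infty,1$ under one such matrix, so by (G3) the definition extends additively to $\mathscr D$. For every non-singular $\beta\in M_2(\Z)$ and every isogeny $\varphi$,
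\begin{equation}\label{dist}
\sum_{\beta w=v}\Psi(\gamma)(w)=\Psi(\beta\gamma)(v),\qquad\sum_{\varphi w=v}\Psi(\gamma)(w)=\Psi(\gamma)(v).
\end{equation}

For $M\ge3$, let $Y(M)$ be the curve over $\Q$ classifying $\cE$ together with a basis $e=(e_1,e_2)$ of $\cE[M]$, written as a column. The group $G_M=\GL_2(\Z/M)$ acts on the left, and $\langle a\rangle$ denotes the action of the scalar $a$. The \emph{identity component} of $Y(M)(\C)$ consists of the points $(\C/(\Z\tau+\Z),\tau/M,1/M)$. We have
\begin{equation}\label{HM}
H(M):=H_1(X(M),C)=\Z_p[G_M]\otimes_{\SL_2(\Z)}\mathscr D,
\end{equation}
and this module is generated over $\Z_p[G_M]$ by $1\otimes\{0,\infty\}$. Using \eqref{HS}, define
\[
z_M:H(M)\to H^1(H(M)(1))\otimes\Q,\qquad z_M(\nu\otimes\gamma)=\Psi(\gamma)(\nu^{-1}e).
\]

\begin{lemma}\label{equiv}
\textup{(a)} The map $z_M$ commutes with $G_M$ and with $T_\ell$ for $\ell\nmid M$, and $z_M\circ\sigma_\infty=z_M$.

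\textup{(b)} Let $\ell\mid M$. Then $\pr_*z_{M\ell}=z_M\pr_*$, where $\pr(\cE,e)=(\cE,\ell e)$. Every $\beta\in M_2(\Z)$ of determinant $\ell$ defines a $\Q$-morphism $\beta:Y(M\ell)\to Y(M)$, equal to $\tau\mapsto\beta\tau$ on the identity components, and $\beta_*z_{M\ell}(1\otimes\gamma)=z_M(1\otimes\beta\gamma)$.
\end{lemma}

\begin{proof}
(a) Equivariance under $G_M$ holds by definition. Complex conjugation sends $\nu\otimes\{0,\infty\}$ to $\nu\diag(-1,1)\otimes\{0,\infty\}$, and $g_{-x}=g_x$; this gives the last assertion.

We have $T_\ell(1\otimes\gamma)=\sum_\beta\ell\beta^{-1}\otimes\beta\gamma$, where $\beta$ runs over the integer matrices of determinant $\ell$ modulo $\SL_2(\Z)$ on the left. Put $e'=\ell^{-1}e\in\cE[M]^2$. By \eqref{dist},
\[
z_M(T_\ell(1\otimes\gamma))=\sum_\beta\sum_{\beta w=0}\Psi(\gamma)(e'+w),\qquad
T_\ell z_M(1\otimes\gamma)=\sum_D\sum_{w\in D^2}\Psi(\gamma)(e'+w),
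\]
where $D$ runs over the subgroups of order $\ell$. Both sums count each $w\in\cE[\ell]^2$ of rank one once, and $w=0$ exactly $\ell+1$ times.

(b) The fibre of $\pr$ over $(\cE,e)$ is $\{w:\ell w=e\}$, so the first claim follows from \eqref{dist}. The morphism $\beta$ sends $(\cE,e)$ to $(\cE',e')=(\cE/D,\varphi(\beta e))$, where $D$ is generated by the entries of $M\beta e$ and $\varphi$ is the quotient map. The kernel of the dual isogeny is generated by the entries of $(M/\ell)(\ell\beta^{-1})e'$. So $(\cE',e')$ determines $\cE$ and $\varphi$, and the fibre is contained in $\{w:\beta\varphi(w)=e'\}$. Both sets have $\ell^4$ elements, so they coincide, and \eqref{dist} applies again.
\end{proof}

\subsection{Kato's classes on $Y_1(N)$}\label{sec:kato}

For $n\ge1$, let $Y^{(n)}$ classify triples $(\cE,P,\zeta)$, where $(\cE,P)\in Y_1(N)$ and $\zeta$ is a primitive $n$-th root of unity. Its relative homology is $H_1(X_1(N),C)[(\Z/n)^\times]$. Here $[a]$ is induced by $\zeta\mapsto\zeta^a$, and $\sigma_a$ acts on the group ring as $[a]$. Let $\mathrm w_n$ be the Weil pairing, normalized by $\mathrm w_n(\tau/n,1/n)=\zeta_n$, and put
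\[
V_n(\cE,P,\zeta)=\{(a,b):na=0,\ nb=P,\ \mathrm w_n(a,Nb)=\zeta\}.
\]
For $\xi\in\SL_2(\Z)$, define a modular symbol on $X_1(N)$ and a class on $Y^{(n)}$ by
\[
\gamma_\xi=\{\xi(0)/N,\,\xi(\infty)/N\},\qquad k_n(\xi)=\sum_{v\in V_n}g(\xi^{-1}v).
\]
If $\xi$ has top row $(a,b)$, then $\gamma_\xi$ is the Atkin--Lehner translate of a Manin symbol, denoted $[a:b]$ in \cite{FK}, and $k_1(\xi)=g_{bP}\cup g_{aP}$. When $n=1$ we only allow those $\xi$ with $a,b\not\equiv0\pmod N$. The corresponding symbols span $H_1(X_1(N),C')$, where $C'$ is the set of cusps not lying over $0\in X_0(N)$ \cite[3.3.7]{FK}.

Part (a) of the next lemma is Kato's norm relation \cite[\S2]{Ka}. We include a proof to fix the conventions.

\begin{lemma}\label{norm}
\textup{(a)} For a prime $\ell$, the trace of $k_{n\ell}(\xi)$ to $Y^{(n)}$ is $k_n(\xi)$ if $\ell\mid n$, and $(1-T_\ell[\ell]+\ell\langle\ell\rangle[\ell]^2)k_n(\xi)$ otherwise.

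\textup{(b)} Suppose that every prime factor of $N$ divides $n$. Put $M=nN$ and define $\phi:Y(M)\to Y^{(n)}$ by $\phi(\cE,e)=(\cE,ne_2,\mathrm w_n(Ne_1,Ne_2))$. There is a unique map $\tilde k_n$ on $H_1(X_1(N),C)[(\Z/n)^\times]$ with $\tilde k_n\phi_*=\phi_*z_M$. It commutes with all $[a]$, $\langle a\rangle$ and $T_\ell$, and satisfies $\tilde k_n\circ\sigma_\infty=\tilde k_n$ and $\tilde k_n(\gamma_\xi)=k_n(\xi)$.
\end{lemma}

\begin{proof}
(a) By (G1), the sum of $g(\xi^{-1}w)$ over all $w=(a,b)$ with $\ell w\in V_n$ is $k_n(\xi)$. The trace is the subsum over those $w$ for which $(a,Nb)$ is a basis of $\cE[n\ell]$. This is no restriction if $\ell\mid n$. If $\ell\nmid n$, it means that $na$ and $nNb$ are independent in $\cE[\ell]$.

Let $D\subset\cE[\ell]$ have order $\ell$. Then $na,nNb\in D$ if and only if the image of $w$ in $\cE/D$ lies in $V_n(\cE/D,P',\zeta^{1/\ell})$ for some $P'$ mapping to $P$ under the dual isogeny. By (G1), these terms, summed over $D$, give $T_\ell[\ell]k_n(\xi)$. The $w$ with $na=nNb=0$ have been counted $\ell+1$ times, and their sum is $\langle\ell\rangle[\ell]^2k_n(\xi)$. Inclusion--exclusion gives the formula.

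(b) The map $\phi$ is the quotient by a subgroup of $G_M$, and by \eqref{HM} the map $\phi_*$ on homology is the passage to coinvariants. Hence $\tilde k_n$ exists. The fibre of $\phi$ is $\{e:\diag(N,1)e\in V_n\}$, so $\tilde k_n(\gamma_\xi)=k_n(\xi)$ by \eqref{dist}. The operators $[a]$ and $\langle a\rangle$ come from $G_M$, and $\phi_*T_\ell=T_\ell[\ell]\phi_*$ for $\ell\nmid M$. So Lemma \ref{equiv}(a) gives everything except the commutation with $T_\ell$ for $\ell\mid M$.

For such $\ell$, write $T_\ell=\sum_j\beta_j$ on modular symbols of level $\Gamma_1(N)$. Then $T_\ell\phi_*\pr_*=\sum_j\phi_*\beta_{j*}$ on $H(M\ell)$. Indeed, both sides are Galois-equivariant and they agree on the identity component. Now apply Lemma \ref{equiv}(b).
\end{proof}

\begin{remark}\label{rk:compare}
In \cite{RR} the symbol $\gamma$ is encoded by two auxiliary characters. For primitive $\theta$, the two modular units used there both have level $N$ only if the first auxiliary character is trivial. After the Atkin--Lehner involution, which relates the model of $Y_1(N)$ in \cite{RR} to ours, their cup product is then a multiple of our class for $\gamma=\sum\chi(a)\chi'(b)[a:b]$, with $\chi\chi'=\theta$. The period of $f$ along such a symbol is a twisted central $L$-value, up to elementary factors. If $T$ is a lattice and $\pi_1$ is surjective, then $\pi_1(\gamma)$ is the reduction of the ratio $\gamma^\epsilon/\gamma_1$, where $\gamma_1$ is a basis of $T^\epsilon$ with $\pi_1(\gamma_1)=1$. We use this normalization, and do not compare it with the periods and Gauss sums chosen in \cite{RR}.
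\end{remark}

\subsection{Euler systems}

We treat three cases at once, each with its own set $\cN$ of indices. In case (A), $\cN=\{1\}$. In case (B), $\cN$ is the set of positive integers prime to $Nm$. In a third case (C), we assume nothing about $\psi$, and $\cN$ is the set of positive multiples of $p$ prime to $Nm$.

Let $\cC$ be the category of finitely generated $\TT$-modules with a continuous $\TT$-linear action of $G_\Q$, unramified outside $Np$, whose simple subquotients are among $\F(\psi_1)$ and $\F(\psi_2\omega)$. Let $\Delta_n$ be the maximal $p$-quotient of $(\Z/n)^\times$. For $W\in\cC$ put $W_n=W(\psi)[\Delta_n]$. The characters $\chi_1\omega$ and $\chi_2\omega^2$ are ramified at $p$, because $p\ge5$. Hence $H^0(W_n(1))=0$ for all $W\in\cC$. It follows that $W\mapsto H^1(W_n(1))$ is left exact and takes torsion-free modules to torsion-free modules. Put
\[
P_\ell=1-T_\ell\psi(\ell)[\ell]+\ell\langle\ell\rangle\psi(\ell)^2[\ell]^2,\qquad Q=\prod_{\ell\mid N}P_\ell.
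\]
Let $\ES(W)$ be the $\TT$-module of families $y_n\in H^1(W_n(1))$, for $n\in\cN$, such that $y_{n\ell}$ projects to $y_n$ if $\ell\mid n$, and to $P_\ell y_n$ otherwise. This is again a left exact functor of $W$.

Let $\Lambda=\varprojlim\Z_p[\Delta_{p^r}]$. For any Galois module $W$ finitely generated over $\Z_p$, put
\[
\cH(W)=H^1(W\otimes\Lambda(1))\otimes_\Lambda\Lambda_{(p)}.
\]
The functor $\cH$ is left exact, since $H^0(W\otimes\Lambda(1))=0$. In cases (B) and (C), an element $y\in\ES(W)$ defines $\mathbf y_n=(y_{np^r})_{r\geq1}\in\cH(W_n)$ for each $n$ prime to $Nmp$.

\begin{lemma}\label{descent}
Let $y\in\ES(W)$. In case \textup{(A)} suppose that $Qy_1=0$. In cases \textup{(B)} and \textup{(C)} suppose that $Q\mathbf y_n=0$ for all $n$ prime to $Nmp$. Then $y=0$.
\end{lemma}

\begin{proof}
In case (A), $Q\equiv\prod_{\ell\mid N}(1-\ell)\pmod\fm$ is a unit. In the other cases $Q$ is a unit of the local ring $\TT[\Delta_n]\otimes\Lambda_{(p)}$, because $[\ell]\neq1$ in $\Lambda/p$. So $\mathbf y_n=0$. Reducing modulo powers of $p$, we may assume that $W$ is finite.

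If $\lambda\in\Lambda$ is not divisible by $p$, it is injective on $W_n\otimes\Lambda(1)$, and its cokernel has no Galois invariants. So $\lambda$ is injective on $H^1(W_n\otimes\Lambda(1))$. Hence $y_{np^r}=0$ for all $r\geq1$. This settles case (C), and in case (B) it gives $P_py_n=0$ for all $n\in\cN$ prime to $p$.

Fix such an $n$. Over the local ring $\TT[\Delta_n]$, Hensel's lemma gives
\[
1-T_p\psi(p)[p]X+p\langle p\rangle\psi(p)^2[p]^2X^2=(1-\alpha X)(1-\beta X),\qquad\alpha\equiv\chi_1(p),\quad\beta\equiv0.
\]
If $\alpha\not\equiv1$, then $P_p$ is a unit and $y_n=0$. Otherwise choose $r\geq1$ such that $\sum_{i<p^r}\alpha^{-i}$ kills $W_n$. There is a prime $\ell\nmid Nmnp$ such that
\[
\ell\equiv1\bmod p^r,\qquad p\text{ is not a $p$-th power modulo }\ell,\qquad\chi_1(\ell),\chi_2(\ell)\not\equiv1\bmod\fp.
\]
This follows from Chebotarev's theorem, since $\Q(\mu_{Nm})$ and $\Q(\mu_{p^r},p^{1/p})$ are linearly disjoint and a group is not the union of two proper subgroups.

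The class $\sigma$ of $p$ generates $\Delta_\ell$, and $P_py_{n\ell}=0$ gives $\sigma y_{n\ell}=\alpha^{-1}y_{n\ell}$. So the norm element of $\Delta_\ell$ kills $y_{n\ell}$. On $W_{n\ell}=W_n[\Delta_\ell]$ this element is the projection to $W_n$ followed by an injection $W_n\hookrightarrow W_{n\ell}$. By left exactness, $P_\ell y_n=0$. Finally, $P_\ell\equiv(1-\chi_1(\ell))(1-\chi_2(\ell))$ is a unit.
\end{proof}

\begin{lemma}\label{vanish}
If $W\in\cC$ and $W^\varsigma=0$, then $\ES(W)=0$.
\end{lemma}

\begin{proof}
By reduction modulo powers of $p$ and left exactness, we may assume that $W$ is simple. Then $W(\psi)(1)=\F(\mu)$ for an even character $\mu$.

In case (A), $\mu=\omega^2$. By Tate's theorem \cite{Ta},
\[
H^2(\Z[1/Np],\F_p(2))=K_2(\Z[1/Np])/p=\bigoplus_{\ell\mid Np}\F_\ell^\times/p=0.
\]
The Euler characteristic is zero, so $H^1$ vanishes as well.

In the other cases, $\mu$ and $\omega$ cut out an abelian field of degree prime to $p$. Its Iwasawa $\mu$-invariant vanishes \cite{FW}, so $H^2(\F(\mu)\otimes\Lambda)$ is finite. As $\mu$ is even, the Euler characteristic formula shows that $H^1(\F(\mu)\otimes\Lambda)$ is finite too. Thus $\cH(W(\psi))=0$, and $\cH(W_n)=0$ by d\'evissage. Now apply Lemma \ref{descent}.
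\end{proof}

\subsection{The universal class}

For $n\in\cN$, let $\kappa_n(\xi)\in H^1(H_n(1))\otimes\Q$ be the image of $k_{mn}(\xi)$ under localization at $\fm$ and the map $[a]\mapsto\psi(a)[a]$. This class is integral. Indeed, choose $d\equiv2\pmod p$ with $d\equiv1$ modulo the prime-to-$p$ part of $6Nmn$. The matrices $\xi\diag(d,1)\xi^{-1}$ and $\xi\diag(1,d)\xi^{-1}$ map $V_{mn}(\cE,P,\zeta)$ onto $V_{mn}(\cE,P,\zeta^d)$. So replacing each $g_x$ by ${}_dg_x$ multiplies $\kappa_n(\xi)$ by the unit $(d^2-[d]^{-1})^2$. By Lemma \ref{norm}(a) we obtain $\kappa(\xi)\in\ES(H)$, and
\begin{equation}\label{Q}
Q\,\kappa_n(\xi)\ \text{ is the image of }\ \tilde k_{Nmn}(\gamma_\xi).
\end{equation}

\begin{proposition}\label{univ}
The rule $\gamma_\xi\mapsto\kappa(\xi)$ defines a $\TT$-linear map $\kappa:H\to\ES(H)$ vanishing on $H^{-\varsigma}$. Let $U\subset\Hom_\TT(H^\varsigma,H)$ be the $\TT[G_\Q]$-submodule generated by the inclusion $\iota$, where $G_\Q$ acts through the target. Then $U^\varsigma=\TT\iota$, and there is a class $\kappa_U\in\ES(U)$ such that
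\[
\kappa(\gamma)=\ev_{\gamma*}\kappa_U\qquad\text{for all }\gamma\in H^\varsigma,
\]
where $\ev_\gamma:U\to H$ is evaluation at $\gamma$.
\end{proposition}

\begin{proof}
The allowed symbols $\gamma_\xi$ generate $H$. This is clear unless $m=1$ and $1\in\cN$. In that case $G_\Q$ acts trivially on the quotient of $H$ by their span, because the cusps over $0$ are rational. As $\psi_1$ is non-trivial modulo $\fp$, this quotient is zero.

Suppose that $\sum h_i\gamma_{\xi_i}\in H^{-\varsigma}$ with $h_i\in\TT$. By \eqref{Q} and Lemma \ref{norm}(b), we have $Q\sum h_i\kappa_n(\xi_i)=0$ for all $n$. Hence $\sum h_i\kappa(\xi_i)=0$ by Lemma \ref{descent}. This proves the first assertion.

Put $U'=\Hom_\TT(H^\varsigma,H)$. Choosing a finite presentation of $H^\varsigma$ and using left exactness, we get $\ES(U')=\Hom_\TT(H^\varsigma,\ES(H))$. So $\kappa$ is an element $\kappa_U$ of $\ES(U')$. By Proposition \ref{free}, $U'^\varsigma=\TT\iota$, and therefore $(U'/U)^\varsigma=0$. Lemma \ref{vanish} shows that $\kappa_U\in\ES(U)$.
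\end{proof}

Let $T$ be as in the introduction, with $\TT$ acting through $\lambda_f$. For $\gamma\in T^\varsigma$ there is a unique $\TT[G_\Q]$-linear map $\ev_\gamma:U\to T$ sending $\iota$ to $\gamma$. To construct it, lift $\gamma$ to $H^\varsigma$, $H_X^\varsigma$ or $H^\varsigma\otimes\Q$, evaluate at the lift, and use that $\iota$ generates $U$. We define
\[
\kappa(\gamma)=\ev_{\gamma*}\kappa_U\in\ES(T)\quad(\gamma\in T^\varsigma),\qquad\kappa(T^{-\varsigma})=0.
\]
These maps are compatible with the natural maps between the various $T$, and for $T_{f,Y}$ they recover the classes of \S\ref{sec:kato}. In cases (A) and (B), the class $\kappa_\psi(\gamma)$ is the component $n=1$ of $\kappa(\gamma)$. This proves the first assertion of Theorem \ref{thm1}.

\section{First congruence relation}\label{sec:first}

For $0<a\le M$, put $\zeta(1-k;a,M)=-M^{k-1}B_k(a/M)/k$. If $w$ is an element of a Galois module fixed by $G_{\Q(\mu_M)}$, put
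\[
c_M(w)=\cores_{\Q(\mu_M)/\Q}\big((1-\zeta_M)\otimes w\big).
\]
Let $\chi$ be a character modulo $M$ with values in a finite flat $\cO$-algebra $R$. Then $L(\chi,1-k)=\sum_a\chi(a)\zeta(1-k;a,M)$, and for $M>1$ the class $c_\chi$ is $c_M(1)\in H^1(R(\chi)(1))$. Enlarging the modulus by a prime $\ell$ multiplies these quantities by $1-\ell^{k-1}\chi(\ell)$ and $1-\chi(\ell)$ respectively.

For $n\in\cN$, let $\chi_{i,n}$ be the character $a\mapsto\chi_i(a)[a]\in\cO[\Delta_n]$ modulo $N_imn$. Recall that
\begin{equation}\label{reg}
\zeta_d(1-k;a,M):=\zeta(1-k;a,M)-d^k\zeta(1-k;d^{-1}a,M)\in\Z_p
\end{equation}
for $k=1,2$ and $d$ prime to $6Mp$ \cite[Ch.~2, \S2]{La}. Taking $d$ as in the definition of $\kappa_n$, we see that $L(\chi_{2,n},-1)$ and $L(\chi_{1,n},0)$ lie in $\cO[\Delta_n]$. Hence
\[
\eta^{(1)}_n=\tfrac12L(\chi_{2,n},-1)\,c_{\chi_{1,n}}
\]
defines an element $\eta^{(1)}\in\ES(\cO(\psi_1))$, where $\TT$ acts through $\lambda_E$.

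\begin{theorem}[First congruence relation]\label{even}
Assume $\varsigma=\epsilon$, in any of the cases \textup{(A)}, \textup{(B)}, \textup{(C)}. Let $\gamma\in T^\varsigma$ and let $\pi:T\to W$ be a surjection onto an $A[G_\Q]$-module. Suppose that $\pi(\gamma)$ lies in a $G_\Q$-submodule of $W$ contained in $W^\varsigma$. Then $1\mapsto\pi(\gamma)$ is an equivariant map $\cO(\psi_1)\to W$, and it sends $\eta^{(1)}$ to $\pi_*\kappa(\gamma)$.
\end{theorem}

\subsection{Residues at the cusps}

The cusps of $X(M)$ are defined over $\Q(\mu_M)$, so $\delta_a=\langle a\rangle\sigma_a^{-1}$ acts on them for $a\in(\Z/M)^\times$.

\begin{proposition}\label{residue}
For all $M\geq3$ and $\gamma\in H(M)$,
\[
\partial_*z_M(\gamma)=\frac12\sum_{a\in(\Z/M)^\times}\zeta(-1;a,M)\,c_M(\delta_a\partial\gamma)\qquad\text{in }H^1(\partial H(M)(1))\otimes\Q.
\]
\end{proposition}

\begin{proof}
Both sides commute with $G_M$, so we may take $\gamma=1\otimes\{0,\infty\}$. We must then compute the tame symbols of $g_{e_1}\cup g_{e_2}$ modulo roots of unity.

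Every cusp has the form $\nu\infty$ with $\nu\in G_M$. It corresponds to the Tate curve with level structure $\nu(q^{1/M},\zeta_M)$, and $q^{1/M}$ is a uniformizer there. In particular $\sigma_a(\nu\infty)=\nu\diag(1,a)\infty$ and $\delta_a\infty=\diag(a,1)\infty$. For $x=q^{a/M}\zeta_M^b$ with $0\le a<M$, we have, up to a root of unity,
\[
g_x=q^{B_2(a/M)/2}\prod_{i\ge0}(1-q^ix)\prod_{i\geq1}(1-q^ix^{-1}).
\]
So $g_x$ has order $-\zeta(-1;a,M)$, and its leading coefficient is a root of unity unless $a=0$. The tame symbol is therefore trivial unless $e_1$ or $e_2$ lies in $\mu_M$, and these two cases exclude each other.

The cusps with $e_2\in\mu_M$ form the Galois orbits of the $\delta_a\infty$, for $a\in(\Z/M)^\times/\pm1$. Each has residue field $\Q(\mu_M)$. At $\delta_a\infty$ we have $e=(q^{a/M},\zeta_M)$, and the tame symbol is $(1-\zeta_M)^{\zeta(-1;a,M)}$. These cusps thus contribute $\frac12\sum_a\zeta(-1;a,M)c_M(\delta_a\infty)$.

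The matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ changes the sign of $g_{e_1}\cup g_{e_2}$ and sends $\infty$ to $0$. So the cusps with $e_1\in\mu_M$ contribute $-\frac12\sum_a\zeta(-1;a,M)c_M(\delta_a0)$. Since $\partial\gamma=(\infty)-(0)$, the formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{even}}

The system $\lambda_E$ occurs in $H\otimes\Q$ but not in $H_X\otimes\Q$. Hence there is a non-zero map $\rho:H\to\cO$ which factors through $\partial H$ and is $\TT$-linear for $\lambda_E$. The group $G_\Q$ acts on $\partial H$ through a finite abelian quotient. By the Eichler--Shimura relation, it therefore acts by $\psi_1$ on $\partial H\otimes_{\lambda_E}\cO[1/p]$. So $\rho$ is an equivariant map to $\cO(\psi_1)$.

Let $n\in\cN$ and $M=N^2mn$, and consider the composite $H(M)\to H_n\to\cO(\psi_1)_n$ induced by $\phi$ and $\rho$. On the target, $\sigma_a$ acts by $\chi_{1,n}(a)$, and the operator $\langle a\rangle$ of $H(M)$ acts by $\psi_1\psi_2(a)\psi(a)^2[a]^2$. Thus $\delta_a$ acts by $\chi_{2,n}(a)$. Viewing $\chi_{1,n}$ and $\chi_{2,n}$ as characters modulo $M$ multiplies $\eta_n^{(1)}$ by $\lambda_E(Q)$. So \eqref{Q} and Proposition \ref{residue} give, for $\gamma'\in H$,
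\[
Q\,\rho_*\kappa_n(\gamma')=Q\,\rho(\gamma')\,\eta^{(1)}_n.
\]
This holds integrally, as the cohomology group is torsion-free. By Lemma \ref{descent}, $\rho_*\kappa(\gamma')=\rho(\gamma')\eta^{(1)}$.

By Proposition \ref{free}, $U^\epsilon=\TT\iota$ is free over $\TT$. Define $\lambda:U\to\cO$ by $\lambda(h\iota)=\lambda_E(h)$ and $\lambda(U^{-\epsilon})=0$. Choose $\gamma'\in H^\epsilon$ with $\rho(\gamma')\ne0$. Then $\rho\circ\ev_{\gamma'}=\rho(\gamma')\lambda$. It follows that $\lambda$ is an equivariant map to $\cO(\psi_1)$ and, by torsion-freeness, that
\[
\lambda_*\kappa_U=\eta^{(1)}.
\]

Now let $\gamma$ and $\pi$ be as in the theorem. The image of $\pi\circ\ev_\gamma$ is the $G_\Q$-submodule generated by $\pi(\gamma)$, which lies in $W^\epsilon$. So this map kills $U^{-\epsilon}$. It sends $h\iota$ to $\lambda_f(h)\pi(\gamma)=\lambda_E(h)\pi(\gamma)$. Hence it is $\lambda$ followed by $1\mapsto\pi(\gamma)$, and the theorem follows. \qed

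\section{Second congruence relation}\label{sec:second}

For a character $\chi$ modulo $M$ with values in $R$, as in \S\ref{sec:first}, Soul\'e's element \cite{So} is
\[
c^{(2)}_\chi=(1-p\chi(p))^{-1}\varprojlim_r\cores_{\Q(\mu_{Mp^r})/\Q}\big((1-\zeta_{Mp^r})\otimes\zeta_{p^r}\big)\in H^1(R(\chi)(2)).
\]
Enlarging the modulus by a prime $\ell$ multiplies it by $1-\ell\chi(\ell)$. Hence
\[
\eta^{(2)}_n=\tfrac12L(\chi_{1,n},0)\,c^{(2)}_{\chi_{2,n}}
\]
defines an element $\eta^{(2)}\in\ES(\cO(\psi_2)(1))$, where $\TT$ acts through $\lambda_E$.

\begin{theorem}[Second congruence relation]\label{odd}
Assume $\varsigma=-\epsilon$, in case \textup{(B)} or \textup{(C)}. Let $\gamma\in T^\varsigma$ and let $\pi:T\to W$ be a surjection onto an $A[G_\Q]$-module. Suppose that $\pi(\gamma)$ lies in a $G_\Q$-submodule of $W$ contained in $W^\varsigma$. Then $1\mapsto\pi(\gamma)$ is an equivariant map $\cO(\psi_2)(1)\to W$, and it sends $\eta^{(2)}$ to $\pi_*\kappa(\gamma)$.
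\end{theorem}

In \S\ref{sec:tower} and \S\ref{sec:units}, $M$ is an arbitrary multiple of $p$, and $M_j=Mp^j$.

\subsection{The zeta map in the cyclotomic tower}\label{sec:tower}

Define $\rho_r:H(M_r)\to H(M)[\Delta_{p^r}]$ by $\nu\otimes\gamma\mapsto(\nu\otimes\gamma)[\det\nu]$. It is Galois-equivariant, because $\det\nu$ records the Weil pairing of the level structure. Put
\[
\bz_M(\nu\otimes\gamma)=\big(\nu\,\rho_{r*}z_{M_r}(1\otimes\gamma)\big)_r,
\]
where $\nu$ acts on $H(M)$ only. This is a compatible system of rational classes.

Let $d>1$ with $d\equiv1\pmod{6M}$. Multiplying $\bz_M(\nu\otimes\{0,\infty\})$ by $(d^2-[d]^{-1})^2$ amounts to replacing each $g_x$ by ${}_dg_x$. The resulting classes are integral and norm-compatible \cite[Proposition 2.3]{Ka}. The multiplier is invertible in $\Lambda_{(p)}$ and in every $\Q_p[\Delta_{p^r}]$.

Moreover, for $W$ free over $\Z_p$, a class in $H^1(W\otimes\Lambda(1))$ which is torsion in every layer vanishes in $\cH(W)$. Indeed, the torsion subgroup of $H^1(W[\Delta_{p^r}](1))$ is a subquotient of $W(1)\otimes\Q_p/\Z_p$. So the inverse limit of these subgroups is finitely generated over $\Z_p$, and is killed by a distinguished polynomial. We therefore obtain a map
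\[
\bz_M:H(M)\to\cH(H(M)),
\]
and identities for it may be checked rationally in each layer.

The $r$-th layer of $\bz_M$, extended linearly over $\Z_p[\Delta_{p^r}]$, sends $\rho_r(\gamma)$ to $\rho_{r*}z_{M_r}(\gamma)$. Also $\rho_rT_\ell=T_\ell[\ell]\rho_r$ for $\ell\nmid M$. By Lemma \ref{equiv}, $\bz_M$ commutes with $G_M$, with $T_\ell$ for $\ell\nmid M$, and with $\pr_*:H(M_1)\to H(M)$.

Next we describe the cyclotomic side. For $a\in(\Z/M)^\times$ and $k=1,2$, put
\[
\Theta_k(a,M)=\Big(\sum_{b\bmod M_r,\ b\equiv a\bmod M}\zeta(1-k;b,M_r)[b]\Big)_r.
\]
By \eqref{reg}, this lies in $(1-d^k[d])^{-1}\Lambda\subset\Lambda_{(p)}$. The Kummer congruence $\zeta_d(-1;b,M_r)\equiv b\,\zeta_d(0;b,M_r)$ modulo $M_r\Z_p$ \cite[Ch.~2, \S2]{La} gives
\begin{equation}\label{kummer}
\Theta_2(a,M)\equiv a\,\Theta_1(a,M)\pmod{M\Lambda_{(p)}}.
\end{equation}

Let $W$ be a finitely generated $\Z_p$-module with commuting actions of $G_\Q$ and of the diamond operators. Say that $w\in W$ has \emph{level} $M$ if it is fixed by $G_{\Q(\mu_M)}$ and by the $\langle a\rangle$ with $a\equiv1\pmod M$. For such $w$ put
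\[
\mathbf c(w)=\big(c_{M_r}(w\otimes1)\big)_r,\qquad
\bet(w)=\frac12\sum_{a\in(\Z/M)^\times}\Theta_2(a,M)\,\mathbf c(\delta_aw)\in\cH(W).
\]
The class $\bet(w)$ is additive in $w$, functorial in $W$, and unchanged if $M$ is replaced by $M_j$. Apply $\rho_r$ to Proposition \ref{residue} at level $M_r$. As $\delta_b$ acts on $\Z_p[\Delta_{p^r}]$ by $[b]$, we get
\begin{equation}\label{resIw}
\partial_*\bz_M(\gamma)=\bet(\partial\gamma)\qquad\text{in }\cH(\partial H(M)).
\end{equation}
In particular, $\bz_M$ maps $H_1(X(M))$ to $\cH(H_1(X(M)))$.

\subsection{Pairing with modular units}\label{sec:units}

Fix a prime $\ell\equiv1\pmod M$. The operator $T_\ell-\ell-1$ kills the loops around the cusps of $Y(M)$, and it is injective on $H_1(X(M))$ by the Weil bound. Let $B$ be the largest torsion-free quotient of $H_1(Y(M))$ killed by this operator. Then $B\otimes\Q$ is spanned by the loops, and is dual to the space of Kummer classes of modular units. In particular, all elements of $B/p^j$ have level $M_j$.

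Every cusp of $X(M_j)$ has ramification index $p^j$ over $X(M)$. So the map $H_1(Y(M_j))\to B/p^j$ kills the loops, and induces
\[
x_j:H_1(X(M_j))\to B/p^j.
\]

We shall also use Wohlfahrt's theorem \cite{Wo}: for $M\mid M'$, the group $\Gamma(M)$ is generated, up to sign, by $\Gamma(M')$ and parabolic elements. It implies that $H_1(X(M'))\to H_1(X(M))$ is surjective. For $N\mid M'$, it also implies that the homology of the identity component of $X(M')$ surjects onto $H_1(X_1(N))$.

\begin{proposition}\label{dual}
For all $j\geq0$ and $\gamma\in H_1(X(M_j))$,
\[
x_{j*}\bz_{M_j}(\gamma)=\bet(x_j\gamma)\qquad\text{in }\cH(B/p^j).
\]
\end{proposition}

\begin{proof}
Let $d_j:H_1(X(M_j))\to\cH(B/p^j)$ be the difference of the two sides.

We first show that $d_j$ factors through $H_1(X(M))$. Let $K$ be the kernel of $G_{M_j}\to G_M$, and let
\[
u:H(M_j)\to W=H(M_j)/\ker(x_j)
\]
be the projection. The map $x_j$ is $K$-invariant. So for $\nu\in K$, the map $u\circ(\nu-1)$ vanishes on $H_1(X(M_j))$. It therefore equals $h_\nu\circ\partial$, for a map $h_\nu:\partial H(M_j)\to W$ commuting with $G_\Q$ and the diamond operators. For any $\gamma'\in H(M_j)$, equation \eqref{resIw} gives
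\[
u_*\bz_{M_j}((\nu-1)\gamma')=h_{\nu*}\partial_*\bz_{M_j}(\gamma')=h_{\nu*}\bet(\partial\gamma')=\bet\big(u((\nu-1)\gamma')\big).
\]
By \eqref{HM}, the elements $(\nu-1)\gamma'$ span the kernel of $H(M_j)\to H(M)$. Hence $u_*\bz_{M_j}(\gamma)=\bet(u\gamma)$ for all $\gamma$ in this kernel. If moreover $\gamma\in H_1(X(M_j))$, both sides come from $\cH(\operatorname{im}x_j)$, which injects into $\cH(W)$. So $d_j(\gamma)=0$, as claimed.

The map $d_j$ commutes with $T_\ell$, and $T_\ell-\ell-1$ kills $B$. Thus $d_j$ factors through the finite group $H_1(X(M))/(T_\ell-\ell-1)$. Let $p^k$ be the exponent of this group; it does not depend on $j$.

Since $p^kd_{j+k}=0$ and $B$ is torsion-free, left exactness shows that $d_{j+k}$ takes values in $\cH(p^jB/p^{j+k}B)$. So its image in $\cH(B/p^j)$ is zero. That image is $d_j\circ\pr_*$, and $\pr_*:H_1(X(M_{j+k}))\to H_1(X(M_j))$ is surjective. Hence $d_j=0$.
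\end{proof}

\subsection{Proof of Theorem \ref{odd}}\label{sec:proofodd}

Let $\tilde\gamma_0$ be a $\TT$-basis of $H_c^{-\epsilon}$, and let $\gamma_0$ be its image in $H_X$. Define $x:H_c\to\cO$ by $x(h\tilde\gamma_0)=\lambda_E(h)$ and $x(H_c^\epsilon)=0$. The space $H_c\otimes_{\lambda_E}\cO[1/p]$ is a quotient of $\mathcal L[1/p]$. By the Eichler--Shimura relation, $G_\Q$ acts on it by $\psi_2\cyc$, which has sign $-\epsilon$. So $x$ is the projection to this space, and it is an equivariant map to $\cO(\psi_2)(1)$.

Recall that $\mathcal L\subset H_c^{-\epsilon}$. If $h\tilde\gamma_0\in\mathcal L$, then $h$ kills $H_X^{-\epsilon}$. This forces $\lambda_f(h)=0$, and so $\lambda_E(h)\in\fp^t$. Therefore $x$ induces
\[
\bar x:H_X\to A(\psi_2)(1),\qquad\bar x(\gamma_0)=1.
\]
So far we have not used the parity of $\psi$.

Now let $\varsigma=-\epsilon$. The map $\ev_{\gamma_0}$ sends $U$ into $H_X$, so $\kappa(\gamma_0)\in\ES(H_X)$. We claim that
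\begin{equation}\label{claim}
\bar x_*\kappa(\gamma_0)=\eta^{(2)}\qquad\text{in }\ES(A(\psi_2)(1)).
\end{equation}
Let $n$ be prime to $Nmp$, put $M=N^2mnp$, and choose $j$ with $p^j\in\fp^t$. Consider the composite
\[
H_1(Y(M))\to(H_c)_n\to\cO(\psi_2)(1)_n
\]
induced by $\phi$ and $x$. Its target is torsion-free, and it kills the image of $T_\ell-\ell-1$ for $\ell\equiv1\pmod M$. So it factors through $B$.

Lift $\gamma_0$ to an element $\gamma'$ of $H_1(X(M_j))\otimes\cO$ supported on the identity component. By \eqref{Q}, the image of $\bz_{M_j}(\gamma')$ in $\cH(H_n)$ is $Q\boldsymbol\kappa_n(\gamma_0)$. Proposition \ref{dual} then gives
\[
Q\,\bar x_*\boldsymbol\kappa_n(\gamma_0)=\bet(1)\qquad\text{in }\cH(A(\psi_2)(1)_n).
\]
On $A(\psi_2)(1)_n$, the element $\sigma_a$ acts by $a\chi_{2,n}(a)$ and $\langle a\rangle$ acts by $\chi_{1,n}\chi_{2,n}(a)$. So $\delta_a$ acts by $a^{-1}\chi_{1,n}(a)$. By \eqref{kummer},
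\[
\bet(1)=\frac12\sum_{a\in(\Z/M_j)^\times}\chi_{1,n}(a)\,\Theta_1(a,M_j)\cdot\mathbf c(1).
\]
For $r\geq1$, the $r$-th layers of the sum and of $\mathbf c(1)$ are $L(\chi_{1,np^r},0)$ and $c^{(2)}_{\chi_{2,np^r}}$, with both moduli enlarged by the primes dividing $N$. Hence $\bet(1)=Q\bet^{(2)}_n$, and \eqref{claim} follows from Lemma \ref{descent}.

Put $\lambda=\bar x\circ\ev_{\gamma_0}:U\to A(\psi_2)(1)$. This map kills $U^\epsilon$ and sends $h\iota$ to $\lambda_E(h)$, and $\lambda_*\kappa_U=\eta^{(2)}$ by \eqref{claim}. Let $\gamma$ and $\pi$ be as in the theorem. The map $\pi\circ\ev_\gamma$ also kills $U^\epsilon$, and it sends $h\iota$ to $\lambda_f(h)\pi(\gamma)=\lambda_E(h)\pi(\gamma)$. So it is $\lambda$ followed by $1\mapsto\pi(\gamma)$, and the theorem follows. \qed

\subsection{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

Let $\gamma^\varsigma$ be the component of $\gamma$ in $T^\varsigma$, so that $\kappa_\psi(\gamma)=\kappa_\psi(\gamma^\varsigma)$. We apply Theorem \ref{even} or Theorem \ref{odd} to $\gamma^\varsigma$, and take the component $n=1$.

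Suppose that $\chi_1$ is even, that is, $\varsigma=\epsilon$. Then $\pi_1(\gamma^\varsigma)=\pi_1(\gamma)$, and Theorem \ref{even} gives Theorem \ref{thm1}. Also $\pi_2(\gamma^\varsigma)=0$, so $\pi_{2*}\kappa_\psi(\gamma)=0$. This is Theorem \ref{thm2}, since $L(\chi_1,0)=0$.

Suppose that $\chi_1$ is odd. In the same way, Theorem \ref{odd} gives Theorem \ref{thm2} and shows that $\pi_{1*}\kappa_\psi(\gamma)=0$. This is Theorem \ref{thm1}: we have $c_{\chi_1}=0$, because $(1-\zeta^{-1})/(1-\zeta)$ is a root of unity of order prime to $p$ for $\zeta=\zeta_{N_1m}$.

Theorem \ref{thm3} is the case where $\pi$ is the projection $T\to\bar T$. For its last assertion, note that the map $\bar x$ of \S\ref{sec:proofodd} factors through $\bar T_{f,X}$. It is an isomorphism on the cyclic $A$-module $\bar T_{f,X}^{-\epsilon}$. So its kernel on $\bar T_{f,X}$ is $\bar T_{f,X}^{\epsilon}$, which is therefore $G_\Q$-stable. In case (A) we have $\epsilon=\varsigma=1$ and $\frac12\zeta(-1)=-\frac1{24}$. \qed

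\end{document}
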